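\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\ord}{\operatorname{ord}_p}

\begin{document}

\title{Wan's Congruences and Pascal's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan obtained two congruences for sums over a residue class modulo
$p^a$ by iterating estimates for the $\psi$-operator. The first
contains the congruences of Fleck and Weisman. We prove each of
the two, for every prime power, by one short induction based on
Pascal's rule and the binomial theorem. The same inductions give
the estimates for $\psi^a$.
\end{abstract}

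\section{The Two Congruences}

Fix a prime $p$ and an integer $a>0$, and put
$$q=p^a,\qquad e=p^{a-1}(p-1).$$
For real $z$, write $[z]=\max(0,\lfloor z\rfloor)$. The following
results, in which $n>0$, $j\geq 0$ and $r$ are integers, are
Theorems 1.3 and 1.4 of Wan \cite{Wa}. His Theorems 1.1 and 1.2
are the case $a=1$.

\begin{theorem}[Wan]\label{one}
The integer
$$C_j(n,r,q)=\sum_{k\equiv r\ ({\rm mod}\ q)}
(-1)^{n-k}\binom{n}{k}\binom{(k-r)/q}{j}$$
is divisible by $p^{[\alpha_j]}$, where
$$\alpha_j=\frac{n-p^{a-1}-jp^a}{p^{a-1}(p-1)}.$$
\end{theorem}

\begin{theorem}[Wan]\label{two}
The integer
$$S_j(n,r,q)=\sum_{\substack{i_0+\cdots+i_{q-1}=n\\
i_1+2i_2+\cdots\equiv r\ ({\rm mod}\ q)}}
\binom{n}{i_0,\ldots,i_{q-1}}\binom{(i_1+2i_2+\cdots-r)/q}{j}$$
is divisible by $p^{[\beta_j]}$, where
$$\beta_j=\frac{(an-a+1)(p-1)-j(ap-a+1)-1}{p-1}.$$
\end{theorem}

For $j=0$, Theorem \ref{one} is due to Fleck \cite[p.~274]{Di}
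when $a=1$ and to Weisman \cite{We} in general. Sun \cite{Su}
reproved and extended Weisman's congruence by a nested induction
through the moduli $1,p,\ldots,p^a$. Wan starts from two estimates
for $\psi$ and reaches $\psi^a$ by two further inductions on $a$,
in each of which a sum of integer parts is minimized over an
intermediate index. Sun and Wan \cite[\S2]{SW} gave a
combinatorial proof of Theorem \ref{one}, which assumes Weisman's
congruence and a convolution identity of Davis and Sun \cite{DS}.
Recently Matsuno \cite{Ma} obtained Lubin--Tate analogues of both
theorems for iterated Coleman traces, recovering the case $r=0$;
we have not compared the details of his proof with ours.

Our starting point is taken from \cite{Wa}. The maps $L_j$ below
are the coefficients of $\psi^a$ written out explicitly, and for
$a=1$ the recurrence (\ref{recI}) is the one in the proof of
\cite[Theorem 3.4]{Wa}. What we add is the observation that no
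iteration is needed. Expanding $(1+\pi)^q-1$ gives a recurrence for
each sum at the modulus $q$ itself. Once the bounds are written as
linear inequalities, they pass through these recurrences term by
term. Thus there is no induction on $a$ and no minimization, and
the congruences of Fleck and Weisman are proved along with the
rest. Sections 2 and 3 contain the whole proof. Section 4 recovers
the estimates for $\psi^a$.

\section{The maps $L_j$}

We work in $\Z[x]$, with
$$\pi=x-1,\qquad N=1+x+\cdots+x^{q-1},$$
so that
\begin{equation}\label{T}
T:=x^q-1=\pi N=\sum_{i=1}^{q}\binom{q}{i}\pi^i.
\end{equation}
As usual, $\ord 0=\infty$, and $\binom{t}{j}=0$ for $j<0$.

\begin{definition}
A family of additive maps $L_j:\Z[x]\to\zp$, indexed by $j\in\Z$,
is \emph{admissible} if $L_j=0$ for $j<0$ and
$$L_j(Tf)=L_{j-1}(f)\qquad\mbox{for all $j$ and $f$.}$$
\end{definition}

\begin{example}
Given $r\in\Z$, define integer-valued maps by
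$$L_j(x^k)=\begin{cases}
\binom{(k-r)/q}{j},&\mbox{if }k\equiv r\pmod q,\\
0,&\mbox{otherwise.}\end{cases}$$
Since $Tx^k=x^{k+q}-x^k$, this family is admissible by Pascal's
rule $\binom{t+1}{j}-\binom{t}{j}=\binom{t}{j-1}$. Expanding
$\pi^n$ and $N^n$ in powers of $x$ gives
\begin{equation}\label{sums}
L_j(\pi^n)=C_j(n,r,q),\qquad L_j(N^n)=S_j(n,r,q).
\end{equation}
\end{example}

The only arithmetic we need concerns the coefficients in (\ref{T}).

\begin{lemma}\label{binom}
The following inequalities hold.
\begin{enumerate}
\item[\rm(i)] $\ord\binom{q}{i}\geq i/e$ for $0<i<q$.
\item[\rm(ii)] $\ord\binom{q}{i}\geq a-(i-1)/(p-1)$ for $0<i\leq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=\ord i$. From $i\binom{q}{i}=q\binom{q-1}{i-1}$ we get
$\ord\binom{q}{i}\geq a-b$. In (i), either $a-b=1$ and
$i\leq q-p^{a-1}=e$, or $a-b\geq 2$ and $i<q\leq 2e$. For (ii),
use $i\geq p^b\geq 1+b(p-1)$.
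\end{proof}

\section{Estimates for $L_j$}

Let $(L_j)$ be any admissible family.

\begin{theorem}[Estimate I]\label{estI}
If $n\geq 0$ and $j\in\Z$, then
$$\ord L_j(\pi^n)>\frac{n-(j+1)q}{e}.$$
\end{theorem}

\begin{proof}
Use induction on $n$, for all $j$ at once. We may assume $j\geq 0$,
since otherwise the left side is infinite. We may then assume
$n\geq q$, since otherwise the right side is negative. By
(\ref{T}) and the symmetry of binomial coefficients,
$\pi^q=T-\sum_{0<i<q}\binom{q}{i}\pi^{q-i}$. Multiplying by
$\pi^{n-q}$ and applying $L_j$ gives
\begin{equation}\label{recI}
L_j(\pi^n)=L_{j-1}(\pi^{n-q})-\sum_{0<i<q}\binom{q}{i}L_j(\pi^{n-i}).
\end{equation}
Let $y$ be the claimed bound. By induction,
$$\ord L_{j-1}(\pi^{n-q})>y,\qquad \ord L_j(\pi^{n-i})>y-\frac{i}{e}.$$
By Lemma \ref{binom}(i), every term on the right of (\ref{recI})
therefore has order greater than $y$.
\end{proof}

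\begin{corollary}[Congruence I]\label{corI}
If $n,j\geq 0$, then $p^{[\alpha_j]}$ divides $L_j(\pi^n)$. By
{\rm(\ref{sums})}, Theorem \ref{one} follows.
\end{corollary}

\begin{proof}
The bound in Estimate I is $\alpha_j-1$, and a non-negative integer
greater than $z-1$ is at least $[z]$.
\end{proof}

\begin{theorem}[Estimate II]\label{estII}
If $n>0$ and $j\geq 0$, then
$$\ord L_j(N^n)\geq a(n-1-j)-\frac{j}{p-1}.$$
\end{theorem}

\begin{proof}
Again use induction on $n$. We may assume $n\geq j+2$, since
otherwise the right side is at most $0$. Expanding one factor $N$
by (\ref{T}) gives
$$N^n=\sum_{i=1}^{q}\binom{q}{i}\pi^{i-1}N^{n-1}.$$
For $i\geq j+2$, the polynomial $\pi^{i-1}N^{n-1}$ is a multiple of
$(\pi N)^{j+1}=T^{j+1}$, so $L_j$ kills it. For $i\leq j+1$, we
have $n-i>0$ and the polynomial equals $T^{i-1}N^{n-i}$. Hence
\begin{equation}\label{recII}
L_j(N^n)=\sum_{i=1}^{\min(q,\,j+1)}\binom{q}{i}L_{j+1-i}(N^{n-i}).
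\end{equation}
Let $y$ be the claimed bound. By induction,
$$\ord L_{j+1-i}(N^{n-i})\geq a(n-2-j)-\frac{j+1-i}{p-1}
=y-a+\frac{i-1}{p-1}.$$
By Lemma \ref{binom}(ii), every term on the right of (\ref{recII})
therefore has order at least $y$.
\end{proof}

\begin{corollary}[Congruence II]\label{corII}
If $n>0$ and $j\geq 0$, then $p^{[\beta_j]}$ divides $L_j(N^n)$. By
{\rm(\ref{sums})}, Theorem \ref{two} follows.
\end{corollary}

\begin{proof}
The bound in Estimate II is $\beta_j-1+\frac{1}{p-1}$, which is
greater than $\beta_j-1$.
\end{proof}

\section{Estimates for $\psi^a$}

This section is not needed for the congruences. Regard $\Z[x]$ as a
subring of $A^+=\zp[[\pi]]$, and denote by $A$ the $p$-adic
completion of $A^+[1/\pi]$. The Frobenius $\varphi$ sends $x$ to
$x^p$. Each of $A^+$ and $A$ is free over its image under
$\varphi$, with basis $1,x,\ldots,x^{p-1}$, and $\psi$ is defined
by $\psi\bigl(\sum_{i=0}^{p-1}x^i\varphi(g_i)\bigr)=g_0$. In
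particular $\psi(A^+)\subseteq A^+$. As $T=\varphi^a(\pi)$, we also
have
\begin{equation}\label{proj}
\psi^a(Tg)=\pi\psi^a(g)\qquad(g\in A).
\end{equation}

\begin{theorem}
With $n\geq 0$ in the first inclusion and $n>0$ in the second,
$$\psi^a(\pi^nA^+)\subseteq\sum_{j=0}^{[n/q]}\pi^jp^{[\alpha_j]}A^+,
\qquad
\psi^a(\pi^{-n}A^+)\subseteq\sum_{j=0}^{J}\pi^{j-n}p^{[\beta_j]}A^+.$$
Here $J\geq 0$ is any integer with $[\beta_J]=0$, for instance
$J=n-1$.
\end{theorem}

\begin{proof}
Fix $s\in A^+$, and let $L_j(f)$ be the coefficient of $\pi^j$ in
$\psi^a(fs)$. By (\ref{proj}), this family is admissible and
$$\psi^a(\pi^ns)=\sum_{j\geq 0}L_j(\pi^n)\pi^j,\qquad
\psi^a(\pi^{-n}s)=\sum_{j\geq 0}L_j(N^n)\pi^{j-n}.$$
Apply Corollaries \ref{corI} and \ref{corII} to the coefficients.
In each inclusion the exponent of $p$ in the last summand is zero,
so that summand contains the tail of the series.
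\end{proof}

These are Theorems 4.1 and 4.4 of \cite{Wa}, with one correction to
a range of summation. In the arXiv text, the second sum ends at
$$j=[(an-a+1)(p-1)/(ap-a+1)].$$
This is a permitted value of $J$ when $a=1$, but it can be too small
when $a>1$. For $p=a=2$ and $n=3$ it leaves only the exponents $4$
and $1$, which would put $\psi^2(1)=1$ in $2A$. The exponents
themselves, and the congruences, are unaffected.

\end{document}
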